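# Optimal ex ante signaling in network congestion games by one small linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Celli, Marchesi and Gatti compute optimal ex ante persuasive signaling schemes in symmetric Bayesian network congestion games with affine costs. They run the ellipsoid method on the dual of an exponential linear program, with a min-cost flow separation oracle. We give a short direct proof: solve one polynomial-size linear program for the mean edge loads, round them, and rotate the players at random. We also give a short proof of their NP-hardness theorem for asymmetric players.

The original algorithm identifies action profiles with integer flows, which is not valid on every directed graph. Our proof works whenever this identification does. We show that some such hypothesis is necessary: for paths in a network with directed cycles, the symmetric problem is NP-hard with three players and two states.

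## 1. Model, previous work and results

### The model

There are $n$ players, a directed graph $G=(V,E)$, and a finite set $\Theta$ of states with a fully supported prior $\mu$. Parallel edges are allowed. Player $p$ chooses an $s_p$–$t_p$ path $a_p$. The game is *symmetric* if all players have the same source $s$ and destination $t\ne s$.

In a profile $a=(a_1,\dots,a_n)$, the *load* $f_e$ is the number of players using edge $e$. In state $\theta$, player $p$ pays

$$c_{p\theta}(a)=\sum_{e\in a_p}(\alpha_{e\theta}f_e+\beta_{e\theta}),\qquad \alpha_{e\theta},\beta_{e\theta}\ge 0 .$$

All data are rational, and players and states are listed explicitly.

A *scheme* assigns a distribution over profiles to each state, and so defines a random pair $(\theta,a)$. It is (ex ante) *persuasive* if

$$\mathbb E\,c_{p\theta}(a)\le \mathbb E\,c_{p\theta}(P,a_{-p})\quad\text{for every player $p$ and every action $P$ of $p$.}$$

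Its *cost* is $\mathbb E\sum_p c_{p\theta}(a)$. An *optimal scheme* is a persuasive scheme of least cost. With one state, persuasive schemes are the coarse correlated equilibria (CCE).

A persuasive scheme always exists. Recommend, in every state, the same pure Nash equilibrium of the game with prior-averaged costs; every congestion game has one [10].

A *flow of value $r$* is a vector in $\mathbb R_{\ge0}^E$ with net outflow $r$ at $s$, $-r$ at $t$, and $0$ elsewhere.

### Previous work

Castiglioni, Celli, Marchesi and Gatti [2] state two theorems.

* **Symmetric games** [2, Theorem 1]. An optimal scheme can be computed in polynomial time. The proof dualizes an exponential linear program, symmetrizes the dual, and reduces separation to convex min-cost flow. It then runs the ellipsoid method and recovers a primal solution from the generated constraints.
* **Asymmetric games** [2, Theorem 2 and Lemma 7]. The problem is NP-hard, even for one-state *singleton* games, in which every action is a single resource. The reduction turns $m$ clauses into more than $m^{30}$ players and uses a correlated distribution with an atom of mass $m^{-10}$.

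I know of no other proof of either theorem. Jiang and Leyton-Brown [6] had earlier computed optimal CCE in symmetric singleton games. Zhou, Nguyen and Xu [13] later used marginal probabilities to optimize private signals in singleton games with a constant number of resources, under stronger, interim incentive constraints.

### Results

**Theorem 1.** *In a symmetric game, an optimal scheme can be computed in polynomial time in each of the following cases.*

* *(a) $G$ is acyclic.*
* *(b) $G$ is arbitrary, and the actions are taken to be all $0/1$ flows of value $1$.*
* *(c) $G$ is arbitrary and $n\le2$.*

*The algorithm solves one linear program with $O(|V|+|E||\Theta|)$ variables and $O((|V|+n|E|)|\Theta|)$ constraints. It outputs at most $n(|E|+1)$ profiles per state.*

**Theorem 2.** *Computing an optimal scheme in an asymmetric game is NP-hard. This holds even for one-state singleton games whose only cost functions are $f+5$ and $3f$.*

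**Theorem 3.** *With paths as actions on arbitrary directed graphs, computing an optimal scheme in a symmetric game is NP-hard, even with three players and two states.*

**Scope.** Theorem 1 of [2] is worded for paths in arbitrary directed graphs. I do not prove that literal statement: by Theorem 3, it implies P = NP. Its proof assumes that integer flows of value $n$ are load vectors of profiles [2, Lemma 5]. Our proof uses only this assumption, which holds in cases (a) and (b), so it covers every case in which the original argument is valid. Case (c) shows that three players is the least possible in Theorem 3.

**What is new.** The new contributions are the exact compact linear program with its proof, the short reduction for Theorem 2, and Theorem 3. The proof of Theorem 1 needs no exponential program, dual program, separation oracle or ellipsoid method.

Several ingredients are known. Averaging over players is standard [6, 9]. The shortest-path potentials and formula (1) below appear in [2]. Optimizing over aggregate loads and then decomposing them is the method of [3, 4] for pure profiles. Lemma 2 is the usual Birkhoff–von Neumann type of decomposition.

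Besides polynomial-time linear programming, we use the **integral flow theorem** [11, Chapter 11]: given a rational flow $x$ of integer value, one can find in polynomial time an integer flow $q$ of the same value with $\lfloor x_e\rfloor\le q_e\le\lceil x_e\rceil$ for all $e$. We call such a $q$ a *rounding* of $x$.

## 2. Proof of Theorem 1

Once the players are treated alike, the cost of deviating depends only on the *mean* loads. For given means, the social cost is least when each load takes only the two integer values nearest its mean. Flow rounding achieves this on all edges at once.

### Summing over the players

The social cost of a profile in state $\theta$ is

$$S=\sum_e(\alpha_{e\theta}f_e^2+\beta_{e\theta}f_e).$$

For a path $P$, let $D_P=\sum_p c_{p\theta}(P,a_{-p})$. Consider an edge $e\in P$. Each of the $f_e$ players already on $e$ would see load $f_e$ there after deviating to $P$. Each of the other $n-f_e$ players would see $f_e+1$. Hence

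$$D_P=\sum_{e\in P}\ell_{e\theta}(f_e),\qquad\text{where }\ \ell_{e\theta}(x)=\alpha_{e\theta}\big((n-1)x+n\big)+n\beta_{e\theta}. \tag{1}$$

The function $\ell_{e\theta}$ is affine, and both $S$ and $D_P$ depend only on the state and the loads.

**Lemma 1.** *Every persuasive scheme satisfies*

$$\mathbb E S\le \mathbb E D_P\quad\text{for every simple $s$–$t$ path }P. \tag{2}$$

*Conversely, a scheme satisfying (2) becomes persuasive, at the same cost, if its recommendations are shifted cyclically among the players by a uniformly random amount.*

*Proof.* Summing the players' constraints gives (2). After the shift, each player pays $\mathbb ES/n$ by obeying and $\mathbb ED_P/n$ by deviating to $P$. Simple paths are the only deviations to check, because every action contains one and costs are nonnegative. ∎

### Rounding while keeping the mean

**Lemma 2.** *A rational flow $x$ of integer value can be written, in polynomial time, as a convex combination of at most $|E|+1$ of its roundings.*

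*Proof.* Take a rounding $q$ and let $\varepsilon=\max_e|x_e-q_e|<1$. If $\varepsilon=0$, we are done. Otherwise

$$x=(1-\varepsilon)q+\varepsilon x',\qquad x'=q+(x-q)/\varepsilon .$$

The vector $x'$ is a flow of the same value, with $\lfloor x_e\rfloor\le x'_e\le\lceil x_e\rceil$ for all $e$. So its roundings are roundings of $x$. It is integral wherever $x$ is, and also on an edge attaining the maximum. Recurse on $x'$; this happens at most $|E|$ times.

Denominators do not grow: if $M$ is a common denominator of $x$, then the integer $\varepsilon M$ is one of $x'$. ∎

### The linear program

For integers $f$ and $k$ we have $(f-k)(f-k-1)\ge0$. That is,

$$f^2\ge(2k+1)f-k(k+1),\quad\text{with equality if }f\in\{k,k+1\}. \tag{3}$$

The variables are $x_{e\theta}$ (the mean load), $z_{e\theta}$ (the mean squared load), and vertex potentials $d_v$. The program minimizes

$$C=\sum_\theta\mu_\theta\sum_e(\alpha_{e\theta}z_{e\theta}+\beta_{e\theta}x_{e\theta})$$

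subject to

$$
\begin{aligned}
&(x_{e\theta})_{e\in E}\text{ is a flow of value $n$ with entries at most $n$} &&\text{for all }\theta, &&\text{(L1)}\\
&z_{e\theta}\ge(2k+1)x_{e\theta}-k(k+1) &&\text{for all }e,\theta\text{ and }k=0,\dots,n-1, &&\text{(L2)}\\
&d_v-d_u\le\textstyle\sum_\theta\mu_\theta\,\ell_{e\theta}(x_{e\theta}) &&\text{for all }e=(u,v), &&\text{(L3)}\\
&C\le d_t-d_s. && &&\text{(L4)}
\end{aligned}
$$

**Every persuasive scheme gives a feasible point of the same cost.** Put

$$x_{e\theta}=\mathbb E[f_e\mid\theta],\qquad z_{e\theta}=\mathbb E[f_e^2\mid\theta].$$

Then $C=\mathbb ES$. Constraint (L1) holds by averaging, and (L2) follows from (3).

Give each edge the nonnegative length on the right of (L3). By (1), a path $P$ has length $\mathbb ED_P$. So (2) says that $\operatorname{dist}(s,t)\ge C$. Therefore $d_v=\min\{\operatorname{dist}(s,v),C\}$ satisfies (L3) and (L4).

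**Every feasible point gives a persuasive scheme of cost at most $C$.** In state $\theta$, use Lemma 2 to draw a random rounding $f$ of $(x_{e\theta})_e$ with $\mathbb E[f_e\mid\theta]=x_{e\theta}$. For each $e$ and $\theta$ there is a $k\in\{0,\dots,n-1\}$ such that $f_e$ always lies in $\{k,k+1\}$. The equality case of (3), together with (L2), gives $\mathbb E[f_e^2\mid\theta]\le z_{e\theta}$. Summing (L3) along any path $P$, we obtain

$$\mathbb ES\ \le\ C\ \le\ d_t-d_s\ \le\ \sum_{e\in P}\sum_\theta\mu_\theta\,\ell_{e\theta}(x_{e\theta})\ =\ \mathbb ED_P .$$

Split $f$ into $n$ actions and give them to the players with a uniformly random cyclic shift. By Lemma 1, this scheme is persuasive. It costs at most $C$ and uses at most $n(|E|+1)$ profiles per state.

The program is feasible because a persuasive scheme exists. It is bounded because $z\ge x\ge0$. So an optimal solution yields an optimal scheme in polynomial time.

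### Splitting an integer flow into actions

It remains to justify the splitting step in each case.

**(a)** In an acyclic graph, an integer flow of value $n$ is a sum of $n$ paths. Remove them one at a time.

**(b)** A rounding $r$ of $f/n$ is a $0/1$ flow of value $1$. It is $0$ where $f_e=0$ and $1$ where $f_e=n$. So $f-r$ is an integer flow of value $n-1$ with entries at most $n-1$, and we recurse. This is the argument of Baum and Trotter [1].

**(c)** First remove directed cycles from $f$, then split it as in (a). Lowering a load $f_e\ge1$ by one lowers $S$ by at least $\alpha_{e\theta}$. It lowers each $D_P$ by at most $(n-1)\alpha_{e\theta}\le\alpha_{e\theta}$. So (2) is preserved and the cost does not increase.

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

As in [2], we use clause players, and variable players who share an outside option. Bounding the number of occurrences of each literal removes the need for large parameters and for randomization.

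We reduce from satisfiability of formulas with $k$ variables and $m\le2k$ clauses in which each literal occurs at most twice. This problem is NP-hard by the standard transformation [12]: replace the occurrences of each variable by fresh variables $y_1,\dots,y_r$, and add the clauses $\bar y_i\vee y_{i+1}$, with indices modulo $r$.

There is a resource of cost $f+5$ for each of the $2k$ literals, and one resource $o$ of cost $3f$. There are $3k+1$ players:

* one *anchor*, who can use only $o$;
* for each variable $y$, a *variable player*, who can use $y$, $\bar y$ or $o$;
* for each clause, a *clause player*, who can use any literal of that clause;
* $2k-m$ *fillers*, who can use any literal.

To obtain a network game, make the resources disjoint edges. Join each player's private source and destination to her resources by edges of cost zero. This network is acyclic.

The loads sum to $3k+1$, so every profile has social cost

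$$\sum_l f_l(f_l+5)+3f_o^2\ =\ 20k+3+\sum_l(f_l-1)(f_l-2)+(f_o-1)(3f_o-5), \tag{4}$$

where $l$ ranges over the literals. Each product on the right is nonnegative at integers, and the last vanishes only at $f_o=1$. We claim that a CCE of cost at most $20k+3$ exists if and only if the formula is satisfiable.

**Suppose the formula is satisfiable.** Fix a satisfying assignment. Put each variable player on her false literal and each clause player on a true literal of her clause. Each true literal now has at most two players. Use the fillers to bring each to exactly two.

A variable player pays $6$, and would pay $6$ or $8$ elsewhere. A clause player or filler pays $7$, and would pay at least $7$ elsewhere. So the profile is a pure Nash equilibrium. By (4), it costs $20k+3$.

**Suppose a CCE costs at most $20k+3$.** By (4), the anchor is always alone on $o$. So a variable player would pay exactly $6$ by deviating to $o$. When she obeys, she is on a literal and pays at least $6$, with equality only if she is alone. Hence she is alone with probability one.

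Take any profile in the support, and declare false the literals occupied by variable players. Every clause player then occupies a true literal, so the formula is satisfied. ∎

The equilibrium in the first direction is pure. The reduction therefore also proves hardness for optimal correlated, mixed Nash and pure Nash equilibria.

## 4. Why directed cycles must be treated separately

This section is not used in the proofs above. It shows that the case restrictions in Theorem 1 cannot simply be dropped.

In most flow arguments, cycles can be discarded. Here an extra unit of load on an empty edge with $\beta=0$ adds $\alpha$ to $S$, but adds $(n-1)\alpha$ to $D_P$ for every path $P$ through that edge. So for $n\ge3$, extra flow can help to deter deviations.

### Proof of Theorem 3

The proof is the same whether or not paths may repeat vertices and edges. In either case $f_e$ counts the players who use $e$.

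Let $H$ be a directed graph on $\{1,\dots,k\}$, $k\ge2$, with no arc entering $1$ or leaving $k$. It is NP-complete to decide whether $H$ has a Hamiltonian path from $1$ to $k$ [5, 7].

Put $w=17k-5$. The network has vertices $u_i,v_i$ for $1\le i\le k$, with $s=u_1$ and $t=v_k$. There are three players and two equally likely states.

| Edge | Cost in state 1 | Cost in state 2 |
|---|---|---|
| $e_1=(u_1,v_1)$ | $2wf$ | $3f$ |
| $e_i=(u_i,v_i)$, for $i\ge2$ | $0$ | $3f$ |
| *spine edge* $(v_i,u_{i+1})$, for $i<k$ | $0$ | $2$ |
| *link* $(v_i,u_j)$, for each arc $(i,j)$ of $H$ | $18w$ | $1$ |
| *bypass* $(s,t)$ | $7w$ | $0$ |

Define

$$K=15w+4k-1=17w+9-30k=14w+21k-6 .$$

We show that a persuasive scheme of cost at most $K/2$ exists if and only if $H$ has the Hamiltonian path.

Let $R$ be the path formed by the edges $e_i$ and the spine edges, and put $L=3S-2D_R$. For $n=3$, formula (1) reads $\ell(f)=\alpha(2f+3)+3\beta$. We first bound $L$ in each state.

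**State 1.** Let $f$ be the load of $e_1$. Then $D_R=2w(2f+3)\le18w$. If some player uses a link, then $S\ge18w$, and so $L\ge18w$. Otherwise $f$ players take $R$ and the others take the bypass:

| $f$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $S/w$ | 21 | 16 | 15 | 18 |
| $D_R/w$ | 6 | 10 | 14 | 18 |
| $L/w$ | 51 | 28 | 17 | 18 |

Thus $L\ge17w$, and equality forces $S=15w$.

**State 2.** Let $f_i$ be the load of $e_i$, and let $j$ be the number of indices with $f_i>0$. Let $T$ be the total cost paid on spine edges and links. Every visited $u_i$ with $i\ge2$ is entered by such an edge, so $T\ge j-1$. We have

$$S=3\sum_i f_i^2+T,\qquad D_R=6\sum_i f_i+15k-6 .$$

For integers $f\ge1$ we have $3f^2-4f\ge-1$, with equality only at $f=1$. Hence

$$L=3\Big(\sum_i(3f_i^2-4f_i)+T\Big)+12-30k\ \ge\ 9-30k .$$

Equality forces $f_i\le1$ for all $i$ and $T=j-1$, and so $S=4j-1$.

**A cheap scheme gives a Hamiltonian path.** By (2) and the two bounds, every persuasive scheme satisfies

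$$\mathbb ES\ \ge\ \mathbb EL\ \ge\ \tfrac12(17w+9-30k)\ =\ K/2 .$$

If its cost is at most $K/2$, both bounds on $L$ are tight throughout its support. Then

$$15w+\mathbb E[\,4j-1\mid\text{state 2}\,]=K,$$

so $j=k$ in every profile used in state 2.

Fix such a profile. Since $f_1=1$, exactly one player avoids the bypass. She traverses every $e_i$, and $T=k-1$. Hence she uses exactly one edge into each $u_i$ with $i\ge2$, and that edge is a link. She therefore uses only one edge into each vertex other than $s$, and none into $s$, so she never revisits a vertex. Her links form a Hamiltonian path from $1$ to $k$.

**A Hamiltonian path gives a cheap scheme.** In state 1, send two players along $R$ and one along the bypass. In state 2, send one player along the Hamiltonian path, using links, and two along the bypass. Then

$$2\,\mathbb ES=15w+4k-1=K,\qquad 2\,\mathbb ED_R=14w+21k-6=K .$$

Any other path $P$ contains the bypass or a link. State 1 alone then gives $2\,\mathbb ED_P\ge21w>K$. So (2) holds, and Lemma 1 gives a persuasive scheme of cost $K/2$. ∎

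### Where the original argument needs the hypothesis

In our notation, the slack of the dual constraint in [2, Lemma 2] at a player-symmetric point is

$$\mu_\theta\Big((1-\bar y)S+\sum_e\bar y_e\,\ell_{e\theta}(f_e)\Big)-y_\theta,\qquad \bar y,\ \bar y_e\le0 .$$

Lemma 4 of [2] prints the sum over edges with the opposite sign, which would make cycles harmless. With the correct sign, marginal edge costs can be negative. A minimizing integer flow can then contain a cycle that no profile of paths realizes. So Lemma 5 of [2] needs the same splitting property that we used in Section 2.

For a concrete example, let $H$ have four vertices and the arcs $(1,4),(2,3),(3,2)$. Then $K/2=480$. There is no Hamiltonian path, so every persuasive scheme costs more than $480$. If arbitrary integer flows are allowed, cost $480$ is attained by using, in state 2, the path $1\to4$ together with the detached cycle $2\to3\to2$.
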